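# Fully Localized Rogue Waves of Arbitrary Height in the (2+1)-Dimensional Integrable Boussinesq Model and Their Optimal Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide when the (2+1)-dimensional integrable Boussinesq equation with dispersion coefficient $\gamma>0$ has rogue waves localized in both space directions and in time. There are none on the backgrounds that carry the known rational waves. On every other background they exist with any prescribed height, and we obtain them as limits of solutions of unbounded order. On the threshold background we also determine the possible decay: a wave bounded by $C(1+|x|^a+|t|^b)^{-1}$ exists if and only if $a\le 1/2$ and $b\le 2/5$. The same exponents are optimal for stationary solutions of the KP-I equation.

**Keywords:** Boussinesq equation; rogue waves; infinite order; Liouville theorem

## 1 Introduction

A rogue wave rises from a quiet sea and then disappears. In one space dimension it is modelled by a solution that tends to a constant in every direction of space-time. In two space dimensions such solutions are much harder to find, and the familiar exact solutions either persist for all time or extend along a line.

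We consider the model of Wazwaz and Kaur [1],

$$u_{tt}-u_{xx}-\beta(u^2)_{xx}-\gamma u_{xxxx}+\tfrac{\alpha^2}{4}u_{yy}+\alpha u_{yt}=0,\qquad \beta\ne0,\quad\gamma>0. \tag{1}$$

Singh, Kaur, Sakkaravarthi, Sakthivel and Murugesan [2] found bright and dark rational waves of orders one to three on a background $u_0$. Their regularity requires $\gamma>0$ and $1+2\beta u_0<0$. These waves depend on $x$ and on one linear combination of $y$ and $t$, so they travel forever with unchanged height.

Their profiles are rogue waves of the classical Boussinesq equation, studied by Clarkson and Dowie [3] and constructed at all orders by Yang and Yang [4]. Liu, Wei and Yang [5] proved that every algebraically decaying solution on such a background is rational. For the classical equation with $1+2\beta u_0>0$, Charlier and Lenells [6] constructed global solutions and described their long-time behaviour. We know of no solution of (1) localized in all three variables, and of no optimal decay result at the threshold $1+2\beta u_0=0$.

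A *fully localized rogue wave* is a smooth real solution $u\not\equiv u_0$ of (1) on $\mathbb R^3$ with $u\to u_0$ as $|x|+|y|+|t|\to\infty$. Its *height* is the maximum of $\operatorname{sgn}(\beta)(u-u_0)$. This is a crest for $\beta>0$ (bright) and a hole for $\beta<0$ (dark).

**Theorem 1.** *If $1+2\beta u_0<0$, equation (1) has no fully localized rogue wave. If $1+2\beta u_0\ge0$, it has one of height $H$ for every $H>0$.*

**Theorem 2.** *Let $1+2\beta u_0=0$.*

*(i) The waves of Theorem 1 can be chosen so that*

$$|u-u_0|\le C\big(1+|x|^{1/2}+|t|^{2/5}+|y-\tfrac\alpha2t|^{2/7}\big)^{-1}.$$

*(ii) Let $a,b>0$, with $a>1/2$ or $b>2/5$. If a smooth real solution satisfies $|u-u_0|\le C(1+|x|^a+|t|^b)^{-1}$ on a plane $y-\frac\alpha2t=\mathrm{const}$, then $u=u_0$ on that plane.*

Several ingredients come from earlier work. Wave functions defined by linear conditions, and the residue argument for their regularity, are due to Krichever and his coauthors [7]. Limits of unbounded order follow the idea of Bilman, Ling and Miller [8] for the nonlinear Schrödinger equation. Bounding potentials through functions of positive real part goes back to Marchenko [9], and the use of the Lax pair to derive rigidity from decay follows [5]. The new steps are an estimate uniform in the order and in all variables, and the matching Liouville theorem.

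Section 2 reduces the model and proves nonexistence. Section 3 constructs the waves and determines their decay. Remarks and conclusions follow, and Appendix A contains an auxiliary estimate.

## 2 Reduction of the (2+1)D integrable Boussinesq equation

Put

$$s=\sqrt{3\gamma}\,t,\qquad \eta=y-\tfrac\alpha2t,\qquad q=\frac{1+2\beta u}{4\gamma},\qquad q_0=\frac{1+2\beta u_0}{4\gamma}.$$

Then $u-u_0=\frac{2\gamma}{\beta}(q-q_0)$, and (1) becomes

$$3q_{ss}=q_{xxxx}+2(q^2)_{xx}, \tag{2}$$

with $\eta$ as a parameter. This equation is invariant under $q\mapsto\mu^2q(\mu x,\mu^2s)$. It is equivalent to the system

$$q_s=-2p_x,\qquad p_s=-\tfrac16q_{xxx}-\tfrac23qq_x, \tag{3}$$

which is the compatibility condition of the Lax pair [10]

$$L\psi:=\psi_{xxx}+q\psi_x+(\tfrac12q_x+ip)\psi=z\psi,\qquad \psi_s=i(\psi_{xx}+\tfrac23q\psi). \tag{4}$$

**Lemma 1.** *Let $c$ be a constant, and let $q$ be a smooth solution of (2) with $|q|+|c|\le M$ on a unit square. Each derivative of $q$ at the centre is bounded by a constant, depending only on $M$ and its order, times $\sup|q-c|$.*

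*Proof.* The function $v=q-c$ satisfies $(\partial_x^4-3\partial_s^2)v=-2\partial_x^2((q+c)v)$. The symbol $\xi^4+3\tau^2$ is quasi-elliptic, so the standard interior estimates gain two $x$-derivatives or one $s$-derivative. Iterating gives the claim. ∎

**Lemma 2.** *If a smooth solution of (2) on $\mathbb R^2$ satisfies $q\le0$ and tends to $q_0$ at infinity, then $q\equiv q_0$.*

*Proof.* Put $v=q-q_0$, multiply (2) by $\varphi v$ with $\varphi\in C_c^\infty$, and integrate:

$$\iint\varphi\,(q_{xx}^2+3q_s^2-4qq_x^2)=\iint\Big[\varphi_{xx}\big(2q_x^2-2q_0v^2-\tfrac43v^3\big)+\big(\tfrac32\varphi_{ss}-\tfrac12\varphi_{xxxx}\big)v^2\Big].$$

Take $\varphi=\varphi_0(x/n,s/n)\ge0$, with $\varphi_0=1$ near the origin. By Lemma 1, $v$ and $q_x$ vanish at infinity, so the right side tends to zero as $n\to\infty$. Hence $q_{xx}=q_s=0$. ∎

**Nonexistence in Theorem 1.** Let $q_0<0$, and suppose $q\to q_0$ at infinity in $\mathbb R^3$. The function $M(\eta)=\sup_{x,s}q$ is continuous and tends to $q_0$. By Lemma 2 it takes values only in $\{q_0\}\cup(0,\infty)$. Therefore $M\equiv q_0$, and Lemma 2 gives $q\equiv q_0$. ∎

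## 3 Rogue Waves: Construction and Dynamics

From now on $q_0\ge0$ and $Z(k)=k^3+q_0k$. The critical points of $Z$ are imaginary, and $Z$ maps the imaginary axis into itself. Hence the roots of $Z(k)=z$ are analytic in each open half-plane.

For $\operatorname{Re}z<0$, two roots $k_1,k_2$ lie in the right half-plane and one root $k_3$ lies in the left. For $\operatorname{Re}z>0$, let $k_0(z)$ be the only root in the right half-plane. We write $f^*(k)=\overline{f(-\bar k)}$.

### 3.1 The $N$th Order Wave

For $\operatorname{Re}z<0$ choose analytic branches $c_j=Z'(k_j)^{-1/2}$, $j=1,2$, with $c_2(z)=\overline{c_1(\bar z)}$. This is possible because $k_2(z)=\overline{k_1(\bar z)}$.

Fix $\epsilon>0$ and $N\ge1$, and put $m=N\epsilon$. Let $\mathcal W$ be the space of meromorphic functions $f$ on $\mathbb C$ with two properties:

- The only poles of $f$ are at the four points $\pm k_{1,2}(-\epsilon)$, and have order at most $N$.
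- Both $f(k)$ and $f(-k)$ satisfy

$$c_1f(k_1)+ic_2f(k_2)=O\big((z+\epsilon)^N\big)\qquad(z\to-\epsilon). \tag{5}$$

The space $\mathcal W$ is invariant under multiplication by $Z$, under $f(k)\mapsto f(-k)$ and under $f(k)\mapsto\overline{f(\bar k)}$. So it is also invariant under $f\mapsto f^*$.

For $f,g\in\mathcal W$ put $X_j=c_jf(k_j)$ and $Y_j=c_jg(k_j)$. Then

$$2(X_1Y_1+X_2Y_2)=(X_1+iX_2)(Y_1-iY_2)+(X_1-iX_2)(Y_1+iY_2) \tag{6}$$

is regular at $z=-\epsilon$. By symmetry the same holds at $z=\epsilon$. Consequently the residues of $fg\,dk$ in each half-plane sum to zero, and

$$\sum_{Z(k)=z}\frac{f(k)g(k)}{Z'(k)}\quad\text{is entire in }z. \tag{7}$$

Here we used that a sum of this form is regular at the critical values of $Z$.

Let $e=\exp\big(kx+i(k^2+\frac23q_0)s+ik^4\eta\big)$, so that $e^*=1/e$.

**Lemma 3.** *For each real $(x,s,\eta)$ there is a unique $\psi=eR\in\mathcal W$ with $R=1+r_1/k+r_2/k^2+\cdots$ rational. It is smooth in $(x,s,\eta)$. The functions*

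$$q=q_0-3r_{1x},\qquad p=\tfrac32r_{1s}$$

*are real and solve (3), and $\psi$ solves (4) with $z=Z(k)$.*

*Proof.* Suppose $f=eR_0\in\mathcal W$, with $R_0$ rational and $R_0(\infty)=0$. Integrate $ff^*=R_0R_0^*$ along the imaginary axis and close the contour on the right. This gives $\int|R_0(i\xi)|^2d\xi=0$, so $f=0$. The conditions on $R$ are $4N$ linear equations in $4N$ unknowns. Existence, uniqueness and smoothness follow.

Both $\psi_s-i(\psi_{xx}+\frac23q\psi)$ and $(L-Z)\psi$ lie in $\mathcal W$. The first is $e\cdot O(1/k)$ by the choice of $q$, so it vanishes. Its $1/k$ coefficient gives $r_{1s}=i(2r_{2x}+r_{1xx}-2r_1r_{1x})$. With this relation the second is also $e\cdot O(1/k)$, so it vanishes too.

Finally, the residue of $\psi\psi^*$ at infinity is zero, which means $r_1=\bar r_1$. ∎

Write $G=\psi\psi^*=1+\sum_{j\ge2}g_jk^{-j}$. The vanishing residues of $\psi_x\psi^*$, $\psi_s\psi^*$ and $\psi_\eta\psi^*$ give

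$$g_2=\tfrac13(q-q_0),\qquad g_3=\tfrac{2i}3p,\qquad q_\eta=3i\,\partial_xg_5,\qquad p_\eta=-\tfrac{3i}2\partial_sg_5. \tag{8}$$

Put $\Phi=(\psi,\psi_x,\psi_{xx})^T$ and $K=\Phi\,\Phi^{*T}$, with indices $0,1,2$. The matrix $K$ is rational in $k$ and has rank at most one. It satisfies $K(-\bar k)=K(k)^\dagger$ and is nonnegative on the imaginary axis. The normalized entries

$$\hat K_{jl}=K_{jl}\,k^{-j}(-k)^{-l}$$

tend to $1$ at infinity.

By (7) and the growth at infinity, $E=\sum_{Z(k)=z}K(k)/Z'(k)$ is independent of $z$. It is Hermitian, with $E_{jl}=0$ for $j+l<2$ and $E_{jl}=(-1)^l$ for $j+l=2$. Thus $|\det E|=1$. It follows that the matrices

$$\Pi(k)=K(k)E^{-1}/Z'(k),$$

taken at the three roots of $Z(k)=z$, are the complementary rank-one projectors onto the vectors $\Phi(k)$. Also $G=Z'\,\Pi_{02}$.

The Riccati equation for $\chi=\psi_x/\psi$ determines the expansion of $\chi$ at infinity recursively. It therefore determines those of $\Pi$ and $G$. So each $g_j$ is a universal polynomial in $q_0,q,p$ and their $x$-derivatives, and it vanishes when $(q,p)\equiv(q_0,0)$.

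### 3.2 Estimates Uniform in the Order

Fix $v\in\mathbb C^3$ and put

$$\Gamma=v^\dagger Kv/Z',\qquad \sigma=v^\dagger Ev,\qquad h(z)=\Gamma(k_0(z))+|\sigma|+1\quad(\operatorname{Re}z>0).$$

**Lemma 4.** *We have $\operatorname{Re}h\ge1$. Let $z=Z(k)$. If $z$ is imaginary and not a critical value, then*

$$|\Gamma(k)|\le3|h(z)|,\qquad\text{and}\qquad|\Gamma(k)|\le2\operatorname{Re}h(z)\ \text{ if }k\in i\mathbb R. \tag{9}$$

*If $\operatorname{Re}z\ne0$ and $|z|\ge2\epsilon$, then*

$$|\Gamma(k)|\le3e^{5m/|z|}\,\big|h\big(|\operatorname{Re}z|+i\operatorname{Im}z\big)\big|. \tag{10}$$

*Proof.* The values of $\Gamma$ at the three roots add up to $\sigma$, and $\Gamma^*=\Gamma$. For imaginary $z$ there are two cases.

If the roots are $k_0,-\bar k_0,i\xi$, then $Z'(i\xi)=-|i\xi-k_0|^2$, so $\Gamma(i\xi)\le0$. Hence $2\operatorname{Re}\Gamma(k_0)=\sigma+|\Gamma(i\xi)|$, and $\operatorname{Re}h\ge1+\frac12|\sigma|+\frac12|\Gamma(i\xi)|$.

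If all roots are imaginary, then $k_0$ is the middle one and $Z'$ has signs $-,+,-$. Hence $\Gamma(k_0)\ge0$, and the moduli of the other two values add up to $\Gamma(k_0)-\sigma$.

In both cases (9) holds and $\operatorname{Re}h\ge1$ on the boundary. The function $h$ is analytic in the right half-plane. Its singularities on the boundary, including infinity, have order at most $2/3$. The minimum principle therefore gives $\operatorname{Re}h\ge1$ throughout.

For $j=1,2,3$, the algebraic function

$$\Big(\frac{z+\epsilon}{z-\epsilon}\Big)^{2N}\frac{\Gamma(k_j(z))}{\overline{h(-\bar z)}}$$

is analytic for $\operatorname{Re}z<0$ and has modulus at most $3$ on the boundary. By the Phragmén–Lindelöf principle the same bound holds inside. This gives (10) for $\operatorname{Re}z<0$, and $\Gamma^*=\Gamma$ gives the other half. ∎

Now suppose that $q_0$ and $\epsilon$ are bounded, and that $\hat K$ is bounded on a fixed region $|k|\ge\kappa$. Then $E$, $E^{-1}$ and the value of $h$ at a large real point are bounded, for unit vectors $v$. Harnack's inequality gives $|h(z)|\le C/\operatorname{Re}z$ on bounded sets. The Poisson representation bounds the integral of $\operatorname{Re}h$ over bounded boundary intervals. Lemma 4 and polarization then yield

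$$\|K(k)\|\le\frac{Ce^{5m/|Z(k)|}}{|\operatorname{Re}Z(k)|},\qquad\int_I\|K(i\xi)\|\,d\xi\le C_I. \tag{11}$$

The first bound holds for bounded $k$ with $|Z(k)|\ge2\epsilon$, and the second for bounded intervals $I$. The constants do not depend on $N,x,s,\eta$.

The second ingredient is a differential equation in $z$, of the kind familiar from isomonodromy theory.

**Lemma 5.** *Let $d(z)=(z^2-\epsilon^2)(27z^2+4q_0^3)$. There is a traceless matrix polynomial $\mathcal A(z)$ of degree at most $5$ such that $d\,\partial_z\Pi=[\mathcal A,\Pi]$ and*

$$\frac{\operatorname{tr}\big(\mathcal A(Z(k))K(k)E^{-1}\big)}{d(Z(k))}=x+2isk+4i\eta k^3+O(1/k)\qquad(k\to\infty). \tag{12}$$

*Proof.* Let $\Psi$ have columns $Z'^{-1/2}\Phi$, evaluated at the three roots. Then $A=\Psi_z\Psi^{-1}$ satisfies $\partial_z\Pi=[A,\Pi]$, and

$$A=\sum_{Z(k)=z}\Big(\frac{\Phi_k\Phi^{*T}}{Z'^2}-\frac{Z''K}{2Z'^3}\Big)E^{-1}.$$

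This is rational in $z$ and is $O(z)$ at infinity.

The operator $(z+\epsilon)\partial_z$ preserves the orders of $X_1\pm iX_2$ in (6). So $A$ has at most a simple pole at $-\epsilon$, and likewise at $\epsilon$. Since $27Z^2+4q_0^3=Z'^2(3k^2+4q_0)$, the product $dA$ is also regular at the critical values. Take $\mathcal A$ to be the traceless part of $dA$.

We have $(E^{-1})_{jl}=0$ for $j+l>2$ and $\Phi^{*T}E^{-1}\Phi=Z'$. These give

$$Z'\operatorname{tr}(A\Pi)=\partial_k\log e+O(1/k).$$

The sum of $(\partial_k\log e)/Z'$ over the three roots is zero, so $\operatorname{tr}A=O(1/z)$. This proves (12). ∎

**Lemma 6.** *Consider a sequence of parameters $(q_0,\epsilon,N,x,s,\eta)$ with*

$$q_0\to q_*,\qquad\epsilon\to0,\qquad\frac{m}{1+|x|+|s|+|\eta|}\to0.$$

*Suppose $\hat K$ is uniformly bounded on a fixed region $|k|\ge\kappa$. Then $\hat K_{jl}\to1$ locally uniformly on $\Omega\cup\{\infty\}$, where $\Omega=\{k:k^3+q_*k\ne0\}$.*

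*Proof.* We may pass to subsequences. The function $\log\|K\|$ is subharmonic and $\log|\operatorname{Re}Z|$ is locally integrable. Averaging (11) over discs therefore gives

$$\|K\|\le e^{C(1+m)}\quad\text{on compact subsets of }\Omega. \tag{13}$$

We first show that $K$ converges on $\Omega$ to a rational matrix $K_*$.

*Case 1: $m\to0$.* By (13) a limit $K_*$ exists, and by (11) it satisfies $\|K_*\|\le C/|\operatorname{Re}Z|$ on bounded sets. Average its logarithm over discs whose radius is half the distance to the zeros of $Z$. This gives $\|K_*\|\le C/|Z|$ near those zeros, so $K_*$ is rational.

*Case 2: $m\ge c>0$.* Let $\Theta$ be the largest norm of a coefficient of $\mathcal A$. Cauchy's inequalities on a fixed large circle, applied to (12), give $\Theta\ge c'(|x|+|s|+|\eta|)$. Hence $\Theta/(1+m)\to\infty$.

We may assume that $\mathcal A/\Theta\to\mathcal B\ne0$, and that $\Pi\to\Pi_*$ for large $|k|$. There $[\mathcal B,\Pi_*]=0$ by Lemma 5. So the eigenvalues of $\mathcal B(z)$ are the values of $\operatorname{tr}(\mathcal B\Pi_*)$ at the three roots. A loop around $z=\infty$ permutes these roots cyclically. If two eigenvalues coincided identically, all three would, and the traceless matrix $\mathcal B$ would vanish. Thus $\mathcal B(z)$ has simple spectrum except at finitely many points.

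Take a closed disc of radius $2\delta$ in $\Omega$ on which the limiting $Z'$ does not vanish and $\mathcal B(Z(k))$ has simple spectrum. Work in an eigenbasis of $\mathcal A/\Theta$. The off-diagonal entries of $\Pi$ are bounded by $C\|[\mathcal A/\Theta,\Pi]\|$. The diagonal entries satisfy $\Pi_{jj}(1-\Pi_{jj})=\sum_{l\ne j}\Pi_{jl}\Pi_{lj}$. Hence, on this disc,

$$\|\Pi\|\le C+C\Theta^{-1}\|\partial_k\Pi\|.$$

Let $M(r)$ be the maximum of $\|\Pi\|$ on the concentric disc of radius $r$. Cauchy's estimate gives

$$M(r)\le C+\tfrac12M(r+2C/\Theta).$$

Iterating and using (13), we obtain $M(\delta)\le2C+2^{1-\delta\Theta/2C}e^{C'(1+m)}$, which is bounded.

So $K$ is locally bounded on $\Omega$ outside a finite set. By the maximum principle it is locally bounded on all of $\Omega$, and a limit $K_*$ exists there. The corresponding $\Pi_*$ is a spectral projector of $\mathcal B(Z(k))$, hence algebraic. Being single-valued, $K_*$ is rational.

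*Identification of the limit.* In both cases the finite poles of $K_*$ lie on the imaginary axis. By (11) and Fatou's lemma, $K_*$ is locally integrable there. So $K_*$ is a polynomial.

Now $K_{00}=1+O(k^{-2})$, $K_{10}=k+O(1/k)$ and $K_{20}=k^2-g_2+O(1/k)$. Thus the first column of $K_*$ is $(1,k,k^2)^T$. Symmetry and the rank condition give $K_{*jl}=k^j(-k)^l$. ∎

**Proposition 7.** *Define $\lambda>0$ by $\lambda^3(1+\lambda|x|+\lambda^2|s|+\lambda^4|\eta|)=m$. There is an absolute constant $C$ such that $|\hat K_{jl}-1|\le1$ for*

$$|k|\ge\Lambda:=C\big(\lambda+q_0^{1/2}+\epsilon^{1/3}\big).$$

*In particular, for every order $N$,*

$$|q-q_0|\le3\Lambda^2,\qquad|p|\le\tfrac32\Lambda^3. \tag{14}$$

*Proof.* Let $\mu$ be the least radius outside which all $|\hat K_{jl}-1|\le1$. If the claim fails, then $\mu/(\lambda+q_0^{1/2}+\epsilon^{1/3})\to\infty$ along some sequence of parameters.

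The matrix $\hat K$ is unchanged by the scaling

$$(k,q_0,\epsilon,x,s,\eta)\mapsto(k/\mu,\ q_0/\mu^2,\ \epsilon/\mu^3,\ \mu x,\ \mu^2s,\ \mu^4\eta).$$

So we may assume $\mu=1$ and $\lambda,q_0,\epsilon\to0$. Then $m\le\lambda^3(1+|x|+|s|+|\eta|)$, and Lemma 6 gives $\hat K_{jl}\to1$ uniformly on $|k|\ge1/2$. This contradicts $\mu=1$.

The bounds (14) follow from (8) and Cauchy's inequalities. ∎

### 3.3 The Infinite Order Rogue Wave

Take $\epsilon=1/N$, so that $m=1$, and let $0\le q_0\le1$. By (14), $q$ and $p$ are bounded uniformly in $N$. By Lemma 1 and (3), so are all their derivatives in $x$ and $s$. By (8), the same holds for derivatives involving $\eta$.

Every sequence with $N\to\infty$ and $q_0\to q_*$ therefore has a subsequence converging in $C^\infty_{\rm loc}(\mathbb R^3)$. The limit $(Q,P)$ is a smooth real solution of (3).

**Proposition 8.** *Every such limit satisfies $Q\to q_*$ at infinity in $\mathbb R^3$. If $q_*=0$, then*

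$$|Q|+|P|^{2/3}\le C\big(1+|x|^{1/2}+|s|^{2/5}+|\eta|^{2/7}\big)^{-1}, \tag{15}$$

*and $Q$ is positive somewhere.*

*Proof.* Suppose $|Q-q_*|\ge c>0$ along points tending to infinity. Choose $N$ large at each of these points. Then $|q-q_0|\ge c/2$ along a sequence to which Lemma 6 applies, because Proposition 7 supplies the required bound on $\hat K$. This contradicts (8).

For $q_*=0$, estimate (15) follows from (14) and $\lambda\le\min(1,|x|^{-1/4},|s|^{-1/5},|\eta|^{-1/7})$.

Suppose now that $q_*=0$ and $Q\le0$. By Lemma 2, $Q=0$ on the plane $\eta=0$. By (3) and (15), $P=0$ there as well. So every $g_j$ tends to zero at the origin $x=s=\eta=0$. By (13) and Vitali's theorem, $G\to1$ at the origin, locally uniformly for $k\ne0$.

At the origin $e=1$, and the uniqueness in Lemma 3 gives $R(k)=R(-k)=\overline{R(\bar k)}$. Thus $G=R^2$, and $R\to1$ as well.

Put $F(z)=c_1R(k_1)+ic_2R(k_2)$ for $\operatorname{Re}z<0$. This function is analytic, and by (5) it has a zero of order at least $N$ at $-\epsilon$. Apply Lemma 4 with $v=(1,0,0)^T$. Since $(c_jR(k_j))^2=\Gamma(k_j)$, (9) gives $|F|^2\le12|h|$ on the imaginary axis.

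Divide $F^2$ by $\big(\frac{z+\epsilon}{z-\epsilon}\big)^{2N}\overline{h(-\bar z)}$ and apply the Phragmén–Lindelöf principle. For $\epsilon<w\le1$ we obtain

$$|F(-w)|^2\le12\Big(\frac{w-\epsilon}{w+\epsilon}\Big)^{2N}|h(w)|\le Cw^{-1}e^{-4/w}.$$

On the other hand, $R\to1$ and $q_0\to0$ give

$$|F(-w)|^2\to\tfrac13\,|1+ie^{\pm2\pi i/3}|^2\,w^{-2/3}.$$

The constant here is nonzero, so the two statements are incompatible for small $w$. ∎

**Existence in Theorem 1, and Theorem 2(i).** For $q_0=0$, Proposition 8 and scaling give localized solutions with arbitrarily large maximum, satisfying a bound of the form (15).

For $q_0>0$, let $Q^\delta$ be a limit on the background $\delta\in(0,1]$. Then $\liminf_{\delta\to0}\sup Q^\delta>0$. Otherwise a diagonal sequence would produce a limit with $q_*=0$ and $Q\le0$, contrary to Proposition 8. Rescale $Q^\delta$ with $\mu^2=q_0/\delta$. The result is a localized solution on the background $q_0$ whose maximum tends to infinity as $\delta\to0$.

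In either case, let $Q$ be such a solution with height greater than $H$. Since $\eta$ is only a parameter in (2), the function $Q(x,s,\eta_0+\eta^2)$ is again a smooth localized solution. It retains the decay (15) when $q_0=0$. Its height is continuous in $\eta_0$, exceeds $H$ for very negative $\eta_0$, and tends to zero as $\eta_0\to+\infty$. Some $\eta_0$ therefore gives height exactly $H$. ∎

### 3.4 The Optimal Decay

We prove Theorem 2(ii). Let $q$ solve (2) with $|q|\le C(1+|x|^a+|s|^b)^{-1}$. We may assume $a,b<1$. Put $\varrho=1+|x|^{a/2}+|s|^{b/2}$.

Decrease $a$ and $b$ slightly, keeping $a>1/2$ or $b>2/5$. By Appendix A and the scaled form of Lemma 1, we can choose a real $p$ in (3) with

$$|q|\le C\varrho^{-2},\qquad|q_x|+|p|\le C\varrho^{-3},\qquad|q_{xx}|+|p_x|\le C\varrho^{-4}. \tag{16}$$

These hypotheses are invariant under translation, so it suffices to prove $q(0,0)=0$.

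**Step 1: projectors for all $k\ne0$.** Put $z=k^3$ and $r=\frac12q_x+ip$. Write (4) as the compatible system $\Phi_x=U\Phi$, $\Phi_s=V\Phi$, where

$$U=\begin{pmatrix}0&1&0\\0&0&1\\z-r&-q&0\end{pmatrix},\qquad V=i\begin{pmatrix}\frac23q&0&1\\z-r+\frac23q_x&-\frac13q&0\\\frac23q_{xx}-r_x&z-r+\frac13q_x&-\frac13q\end{pmatrix}.$$

Let $S_k=\operatorname{diag}(1,k,k^2)$, and let $\mathcal C$ be the cyclic permutation matrix, whose eigenvalues are the cube roots of unity $\omega^j$. For $|k|\varrho\ge1$, (16) gives

$$S_k^{-1}US_k=k\big(\mathcal C+O((|k|\varrho)^{-2})\big),\qquad S_k^{-1}VS_k=ik^2\big(\mathcal C^2+O((|k|\varrho)^{-2})\big).$$

We use the roughness theorem for exponential dichotomies [11] in the following form. Take a constant diagonal system on a line whose exponents have distinct real parts, and add a perturbation that is uniformly small relative to their gaps. There is then a unique splitting into invariant lines that stay close to the coordinate axes. The projectors are close to the unperturbed ones and depend analytically on parameters. The lines are characterized by their exponential rates at the two ends.

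If $\arg k\notin\frac\pi3\mathbb Z$, the numbers $\operatorname{Re}(\omega^jk)$ are distinct. The theorem applies on horizontal lines $s=T$ as soon as $T\ge(M/|k|)^{2/b}$, where $M$ is large and uniform on closed subsectors. Transport between parallel lines preserves exponential rates. We thus obtain projectors $\Pi(\omega^jk;x,s)$ on the whole plane. They are analytic in $k$, sum to the identity, and are invariant under both equations.

If $\arg k\notin\frac\pi{12}+\frac\pi6\mathbb Z$, the numbers $\operatorname{Re}(i\omega^{2j}k^2)$ are distinct. The same construction then works on vertical lines $x=X\ge(M/|k|)^{2/a}$.

For large $|k|$ the perturbations are small on the whole plane, so the two constructions agree by uniqueness. By analytic continuation they agree wherever both apply. The two families of excluded rays are disjoint. Hence $\Pi(k)$ is analytic for all $k\ne0$.

Put $\Gamma=\Pi_{02}$ at the origin and $G=3k^2\Gamma$. The Riccati expansion of Section 3.1 applies at infinity and gives

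$$G=1+\frac{q(0,0)}{3k^2}+O(k^{-3}). \tag{17}$$

**Step 2: growth as $k\to0$.** Put $\nu=|k|+1/\varrho$. By (16), $\|S_\nu^{-1}US_\nu\|\le C\nu$ and $\|S_\nu^{-1}VS_\nu\|\le C\nu^2$.

Transport $\Pi$ to the origin from $(0,T)$ or from $(X,0)$ along the corresponding axis, using the smallest $T$ and $X$ allowed above. The weight $\nu$ is monotone on these segments, so its variation costs only a power of $|k|$. Gronwall's inequality gives, for small $|k|$,

$$\log^+|\Gamma(k)|\le C|k|^{2-2/b}\qquad\text{and}\qquad\log^+|\Gamma(k)|\le C|k|^{1-2/a}.$$

The first bound holds on closed sectors of the first construction, and the second on those of the second.

Together they show that $\Gamma$ is an entire function of $1/k$ of finite order. Our hypothesis says that $2/b-2<3$ or $2/a-1<3$. So one of the two bounds has order less than $3$, and it holds outside arbitrarily thin sectors around finitely many rays. The Phragmén–Lindelöf principle in those thin sectors shows that $\Gamma$ has order less than $3$.

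**Step 3: positivity.** The operator $L$ at $s=0$ is skew-adjoint on $H^3(\mathbb R)$. For $\operatorname{Re}z>0$, $\Pi(k_0)$ projects onto the solutions decaying as $x\to-\infty$, along those decaying as $x\to+\infty$. Hence the kernel of $(z-L)^{-1}$ takes the value $\Gamma(k_0(z))$ at $(0,0)$. For $\operatorname{Re}z<0$ this value is $-\Gamma(k_3(z))$.

Skew-adjointness now gives $\operatorname{Re}\Gamma(k_0)\ge0$ and $\Gamma^*=\Gamma$. The three values of $\Gamma$ sum to zero, so $\Gamma(i\xi)\le0$. The boundary estimates (9) therefore hold with $h=\Gamma(k_0)+1$.

The quotients $\Gamma(k_j(z))/\overline{h(-\bar z)}$ are analytic in the left half-plane and bounded by $3$ on its boundary. They are bounded at infinity, and by Step 2 they have order less than $1$ in $1/z$. So they are bounded by $3$ throughout.

Thus (10) holds with $m=0$, and $G$ satisfies both bounds in (11) with $m=0$. As in Case 1 of Lemma 6, $G$ has at most a pole at $k=0$. Integrability along the imaginary axis excludes the pole. So $G\equiv1$, and (17) gives $q(0,0)=0$. ∎

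## Remarks

- Long waves on the background $u_0$ are linearly unstable at a rate proportional to the wavenumber exactly when $1+2\beta u_0<0$. This instability is usually associated with rogue waves. For (1) it is precisely what excludes full localization.

- Solutions of (2) are the stationary solutions of the KP-I equation $(q_\tau+q_{xxx}+2(q^2)_x)_x=3q_{ss}$. Pohozaev identities of the kind used by de Bouard and Saut [12] exclude stationary solutions of finite energy. Proposition 8 and Section 3.4 show that nonzero smooth real stationary solutions with $|q|\le C(1+|x|^a+|s|^b)^{-1}$ exist exactly when $a\le1/2$ and $b\le2/5$.

- Localization in $\eta$ comes from the term $ik^4\eta$ in $e$. This term identifies $\eta$ with a higher time of the Boussinesq hierarchy, whose flow disperses the wave.

- The waves are obtained as limits along subsequences, and we give no closed formula for them. We make no claim about their stability, about a decay rate when $1+2\beta u_0>0$, or about the case $\gamma<0$.

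## 4 Conclusions

For $\gamma>0$, equation (1) has rogue waves localized in $x$, $y$ and $t$ exactly when $1+2\beta u_0\ge0$. This is the complement of the range in which the rational waves of [2–4] are regular. Bright waves ($\beta>0$) and dark waves ($\beta<0$) attain every height. At the threshold, the decay $|x|^{-1/2}$, $|t|^{-2/5}$ is attained. Neither exponent can be increased, even if the other is made arbitrarily small.

## Appendix A

**Lemma A.** *Let $0<a,b<1$ and $\varrho=1+|x|^{a/2}+|s|^{b/2}$. If $(q,p)$ solves (3) and $|q|\le C\varrho^{-2}$, then $|p-c|\le C\varrho^{-3}\log(1+\varrho)$ for some constant $c$.*

*Proof.* Consider a rectangle with sides comparable to $l$ in $x$ and $lr$ in $s$, where $l\ge r\ge1$, on which $|q|\le Cr^{-2}$. Call a test function *adapted* to it if it is an $L^1$-normalized rescaling of a function from a bounded set of $C_c^\infty$.

An adapted function $\varphi$ of mean zero can be written as $l\,\partial_x\varphi_1+lr\,\partial_s\varphi_2$, with $\varphi_1,\varphi_2$ adapted. Using (3) and integrating by parts,

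$$\Big|\iint p\varphi\Big|\le C\Big(l\cdot\frac{r^{-2}}{lr}+lr\cdot\frac{r^{-2}}{l^3}+lr\cdot\frac{r^{-4}}{l}\Big)\le Cr^{-3}.$$

So two adapted averages of $p$ over such a rectangle differ by $O(r^{-3})$.

Take a point with $x=X$ large, and put $r=X^{a/2}$. Near this point Lemma 1 gives $|p_x|\le Cr^{-4}$ and $|p_s|\le Cr^{-5}$. Hence $p$ differs from its average over the $r\times r^2$ rectangle by $O(r^{-3})$.

Double $l$ until $l\approx X/2$. This takes $O(\log r)$ steps, each costing $O(r^{-3})$. Then double $X$ repeatedly, with $l=X/2$ and $r=X^{a/2}$. The errors form a geometric series, so the averages converge. The limit does not depend on the starting point, because both sides of the rectangles tend to infinity. Thus $|p-c_+|\le Cx^{-3a/2}\log x$ for large $x$, uniformly in $s$.

The same argument applies as $x\to-\infty$. It also applies as $s\to\pm\infty$, with $r=|s|^{b/2}$ and $l$ increasing up to $|s|/(2r)$. Adjacent half-planes overlap in quadrants, so the four limiting constants agree. ∎

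## References

1. A.-M. Wazwaz and L. Kaur, New integrable Boussinesq equations of distinct dimensions with diverse variety of soliton solutions, *Nonlinear Dyn.* 97 (2019) 83.
2. S. Singh, L. Kaur, K. Sakkaravarthi, R. Sakthivel and K. Murugesan, Dynamics of higher-order bright and dark rogue waves in a new (2+1)-dimensional integrable Boussinesq model, *Phys. Scr.* 95 (2020) 115213.
3. P. A. Clarkson and E. Dowie, Rational solutions of the Boussinesq equation and applications to rogue waves, arXiv:1609.00503.
4. B. Yang and J. Yang, General rogue waves in the Boussinesq equation, arXiv:1908.00109.
5. Y. Liu, J. Wei and W. Yang, Uniqueness of lump solutions of KP-I equation, arXiv:2309.01048.
6. C. Charlier and J. Lenells, On Boussinesq's equation for water waves, arXiv:2204.02365.
7. B. A. Dubrovin, I. M. Krichever, T. M. Malanyuk and V. G. Makhankov, Exact solutions of the time-dependent Schrödinger equation with self-consistent potentials, *Sov. J. Part. Nucl.* 19 (1988) 252.
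8. D. Bilman, L. Ling and P. D. Miller, Extreme superposition: rogue waves of infinite order and the Painlevé-III hierarchy, *Duke Math. J.* 169 (2020) 671.
9. V. A. Marchenko, The Cauchy problem for the KdV equation with non-decreasing initial data, in *What Is Integrability?*, Springer, 1991.
10. P. Deift, C. Tomei and E. Trubowitz, Inverse scattering and the Boussinesq equation, *Comm. Pure Appl. Math.* 35 (1982) 567.
11. W. A. Coppel, *Dichotomies in Stability Theory*, Lecture Notes in Mathematics 629, Springer, 1978.
12. A. de Bouard and J.-C. Saut, Solitary waves of generalized Kadomtsev–Petviashvili equations, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 14 (1997) 211.
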